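\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ph}{p^{\mathrm h}}
\newcommand{\pv}{p^{\mathrm v}}

\title{A Universal Survival Bound for the One-Dimensional Renewal Contact Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the renewal contact process, each site infects its neighbours at rate $\lambda$ and recovers at the epochs of its own renewal process with interarrival law $\mu$. We prove that the critical parameter $\lambda_c(\mu)$ on $\ZZ$ is finite if and only if $\mu$ is not a point mass. More precisely, if $\mu$ is non-degenerate with mean $m$, then $\lambda_c(\mu)\le K/m$, where $K$ is an absolute constant for non-arithmetic laws and depends only on $d/m$ for arithmetic laws of span $d$. In particular, $\lambda_c(\mu)=0$ for every law with infinite mean. We also exhibit laws with finite mean and $\lambda_c(\mu)=0$. The main tool is a multiscale argument for recovery processes that are independent from site to site but may be arbitrarily dependent in time.
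\end{abstract}

\section{Introduction}

Harris's contact process \cite{H74} describes an infection on a graph. A sick vertex heals at rate $1$ and transmits the disease to each neighbour at rate $\lambda$. In the graphical construction \cite{H78}, both kinds of events are read off from independent Poisson processes.

Fontes, Marchetti, Mountford and Vares \cite{FMMV} proposed keeping the Poisson transmissions while letting each vertex $x$ heal at the epochs $\cR_x$ of a renewal process. These processes are independent, start at time $0$, and have a common interarrival law $\mu$. The resulting \emph{renewal contact process} is in general not Markovian. We study it on $\ZZ$. If $\xi_t$ is the infected set at time $t$ when only the origin is infected initially, the critical parameter is
\[
\lambda_c(\mu):=\inf\bigl\{\lambda>0:\ \PP(\xi_t\neq\emptyset\text{ for all }t\ge0)>0\bigr\}.
\]

Early work asked when $\lambda_c(\mu)$ vanishes. It does so if the tail of $\mu$ is heavier than $t^{-\alpha}$ for some $\alpha<1$ and is sufficiently regular \cite{FMMV}. It does not if $\mu$ has a second moment \cite{FMV}. Fontes, Mountford, Ungaretti and Vares \cite[Theorem 1.1]{FMUV} weakened the latter condition; on $\ZZ$ their result reads
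\begin{equation}\label{eq:FMUV}
\int_1^\infty x\,e^{\theta\sqrt{\ln x}}\,\mu(dx)<\infty\ \text{ for some }\theta>4\sqrt{\ln2}
\quad\Longrightarrow\quad\lambda_c(\mu)>0.
\end{equation}
They also gave an example with $\lambda_c(\mu)=0$ attracted to a stable law of index $1$, and raised the possibility that $\lambda_c(\mu)>0$ is equivalent to $\mu$ having finite mean.

The other basic question is whether $\lambda_c(\mu)$ is finite. If $\mu$ is a point mass, all vertices heal at once and $\lambda_c(\mu)=+\infty$. The conjecture that this is the only exception is stated in \cite{SV}; see also \cite{FMUV}. In dimension two or more, one can use paths that visit each vertex only once \cite{HUVV}, so the difficulty lies in dimension one. There, finiteness was obtained for bounded decreasing hazard rates in \cite{FMUV}. Santos and Vares \cite{SV} extended it to all decreasing hazard rates and to continuous laws with bounded support.

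The closest work to ours is that of de Carvalho and de Lima \cite{CL}. They prove finiteness for non-degenerate arithmetic laws, and for laws whose renewal measure has an atomic part $U_{\mathrm{at}}$ satisfying
\begin{equation}\label{eq:CL}
\sup_{a\ge0}U_{\mathrm{at}}\bigl((a,a+\kappa]\bigr)<2^{-9}\qquad\text{for some }\kappa>0.
\end{equation}
This covers all non-atomic laws, but no non-arithmetic law having an atom of mass at least $2^{-9}$.

We prove the conjecture in full, with a bound on $\lambda_c(\mu)$ that depends on $\mu$ only through its mean and its span. The bound shows that an infinite mean always forces $\lambda_c(\mu)=0$, with no regularity assumption. A separate argument shows that the converse is false. Thus one half of the equivalence suggested in \cite{FMUV} holds and the other fails.

The contour argument of \cite{CL} restarts a renewal process at each of its marks, and therefore needs the renewal measure to be small at all distances from the last mark. The mean controls only large distances, and it says nothing about how long correlations last. For this reason our main argument uses no decorrelation in time at all. We estimate crossing probabilities of rectangles on a sequence of scales. Crossings in the time direction become more likely because disjoint strips are independent. For crossings in the space direction, we show that a rectangle can usually be crossed after adding only a few transmissions, and we supply these by slightly increasing $\lambda$.

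Several ingredients have precedents. Planar gluing of crossings was used for this model in \cite{FMV,SV}. Raising a parameter to open a few missing edges is the sprinkling method of \cite{ACCFR}. Overcoming a bad group of columns by many attempts in a tall box is a standard device for static random environments; see \cite{BDS,HSST,KSV}, and \cite{Lig} for another approach to survival in that setting. The use of long recovery-free intervals as stepping stones, which underlies our finite-mean examples, appears in \cite{FMMV,FMUV} and has a static analogue in \cite{NV}.

Section~\ref{sec:main} contains the statements and some examples. The facts we need from renewal theory are collected in Section~\ref{sec:renewal}. Section~\ref{sec:cross} carries out the multiscale argument, and Section~\ref{sec:proofs} deduces the theorems. Appendix~\ref{sec:app} gives a lower bound on $\lambda_c(\mu)$ for comparison.

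\section{Main results}\label{sec:main}

Let $\mu$ be a probability measure on $(0,+\infty)$ with mean $m\in(0,+\infty]$, and put $1/m=0$ if $m=+\infty$. If $\mu$ is arithmetic, its \emph{span} $d$ is the largest number with $\mu(d\NN)=1$. Otherwise we set $d=0$. Then $d/m\in[0,1]$, and $d/m=1$ exactly when $\mu$ is a point mass, in which case we call $\mu$ \emph{degenerate}. We say that the infection \emph{survives strongly} if, with positive probability, $0\in\xi_t$ for arbitrarily large $t$.

\begin{theorem}\label{thm:main}
There is a non-decreasing function $K:[0,1)\to(0,+\infty)$ such that, for every non-degenerate $\mu$,
\[
\lambda_c(\mu)\le\frac{K(d/m)}{m},
\]
and the infection survives strongly whenever $\lambda>K(d/m)/m$. In particular:
\begin{itemize}
\item[(i)] $\lambda_c(\mu)<+\infty$ if and only if $\mu$ is non-degenerate;
\item[(ii)] $\lambda_c(\mu)\le K(0)/m$ for every non-arithmetic $\mu$;
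\item[(iii)] $\lambda_c(\mu)=0$ whenever $m=+\infty$.
\end{itemize}
\end{theorem}

Part (i) contains both theorems of \cite{CL}. The order $1/m$ in (ii) is correct: if $m_2:=\int x^2\mu(dx)$ is finite, then (ii) and Proposition~\ref{prop:lower} give
\begin{equation}\label{eq:twosided}
\frac{m^2}{2m_2}\le m\,\lambda_c(\mu)\le K(0)\qquad\text{for non-arithmetic }\mu.
\end{equation}
We make no attempt to optimize $K$.

Theorem~\ref{thm:main} follows from a result in which the recovery times need not form a renewal process. A set is called \emph{locally finite} if it has finitely many points in each bounded interval. Recovery times are always independent of the transmissions.

\begin{theorem}\label{thm:general}
There is a non-decreasing function $C:(0,1)\to(0,+\infty)$ with the following property. Let the recovery times $(\cR_x)_{x\in\ZZ}$ be independent, locally finite random subsets of $(0,+\infty)$ such that
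\begin{equation}\label{eq:nosure}
\sup_{x}\PP(t\in\cR_x)<1\qquad\text{for every }t>0,
\end{equation}
and such that, for some $h>0$ and $\rho\in(0,1)$,
\begin{equation}\label{eq:density}
\limsup_{t\to\infty}\ \sup_x\ \EE\bigl|\cR_x\cap(t,t+h]\bigr|<\rho.
\end{equation}
Then the infection survives strongly for every $\lambda\ge C(\rho)/h$.
\end{theorem}

Compared with \eqref{eq:CL}, the supremum over time has become an upper limit and the threshold $2^{-9}$ has become $1$. The theorem applies, for instance, to i.i.d.\ copies of any stationary point process of finite intensity, with no mixing assumption.

Our last result shows that the converse of Theorem~\ref{thm:main}(iii) fails.

\begin{theorem}\label{thm:tail}
Suppose that, for some $0<\theta<\sqrt{8\ln2}$ and all large $t$,
\begin{equation}\label{eq:tail}
\mu\bigl((t,+\infty)\bigr)\ge t^{-1}e^{-\theta\sqrt{\ln t}}.
\end{equation}
Then the infection survives strongly for every $\lambda>0$. In particular, $\lambda_c(\mu)=0$.
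\end{theorem}

Since $\ZZ$ is a subgraph of the lattice of any dimension, the three theorems also hold in higher dimensions.

\begin{example}[Nearly deterministic non-arithmetic laws]
By \eqref{eq:twosided}, every non-arithmetic law on $[1,2]$ satisfies $1/4\le\lambda_c(\mu)\le K(0)$, however close it is to a point mass. This includes $(1-q)\delta_1+q\delta_{\sqrt2}$ for all $q\in(0,1)$. None of these two-point laws is covered by \cite{CL,SV}.
\end{example}

\begin{example}[Nearly deterministic arithmetic laws]
Let $\mu=(1-q)\delta_1+q\delta_2$, so that $d/m=1/(1+q)$. Between consecutive integer times, an infected site reaches on average $1+2\lambda$ sites, itself included. Given the past, each of them escapes recovery at the next integer time with probability at most $q$. Hence $\EE|\xi_n|\le(q(1+2\lambda))^n$ and $\lambda_c(\mu)\ge(1-q)/(2q)$. So $K(r)$ must grow at least like a multiple of $1/(1-r)$ as $r\uparrow1$. We do not determine the optimal growth.
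\end{example}

\begin{example}[Finite mean and vanishing critical parameter]
Let $\mu((t,+\infty))=t^{-1}e^{-\theta\sqrt{\ln t}}$ for $t\ge1$, with $\theta>0$. The mean is finite, and $\int_1^\infty xe^{\theta'\sqrt{\ln x}}\mu(dx)<\infty$ for all $\theta'<\theta$. By Theorem~\ref{thm:tail} and \eqref{eq:FMUV},
\[
\lambda_c(\mu)=0\quad\text{if }\theta<\sqrt{8\ln2},\qquad\qquad
\lambda_c(\mu)>0\quad\text{if }\theta>4\sqrt{\ln2}.
\]
Thus the moment condition in \eqref{eq:FMUV} is optimal up to a factor $\sqrt2$ in the constant.
\end{example}

\section{Local bounds for the renewal measure}\label{sec:renewal}

Let $X_1,X_2,\dots$ be independent with law $\mu$. Put $S_0=0$, $S_n=X_1+\dots+X_n$, $\cR=\{S_n:n\ge1\}$ and $U=\sum_{n\ge0}\mu^{*n}$. For $t\ge0$ we have $\EE|\cR\cap(t,t+h]|=U((t,t+h])$. The first two lemmas verify the hypotheses of Theorem~\ref{thm:general}.

\begin{lemma}[Mass of late intervals]\label{lem:blackwell}
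If $m=+\infty$, then $U((t,t+h])\to0$ as $t\to\infty$, for every $h>0$. If $m<+\infty$, then
\[
\limsup_{t\to\infty}U\bigl((t,t+m/4]\bigr)\le\max\{d/m,\,1/2\}.
\]
\end{lemma}

\begin{proof}
The renewal theorem \cite[Section XI.1]{Feller} states that $U((t,t+h])\to h/m$ if $d=0$, and that $U(\{nd\})\to d/m$ if $d>0$, in both cases allowing $m=+\infty$. This settles the non-arithmetic case. If $d>0$, the interval $(t,t+h]$ contains at most $\lceil h/d\rceil$ multiples of $d$, so the upper limit of its mass is at most $d\lceil h/d\rceil/m$. This is $0$ if $m=+\infty$. For $h=m/4<\infty$, it equals $d/m$ when $d\ge h$ and is at most $(h+d)/m<1/2$ otherwise.
\end{proof}

The next argument is used for arithmetic laws in \cite[Lemma 3.2]{CL}.

\begin{lemma}[No sure renewal epoch]\label{lem:nosure}
If $\mu$ is non-degenerate, then $\PP(t\in\cR)<1$ for every $t>0$.
\end{lemma}

\begin{proof}
Choose $0<a\le b$ such that $[a,b]$ and $(b,+\infty)$ both have mass at least some $c>0$. Whatever the value of $S_n$, one of these sets does not contain $t-S_n$. So, given the past, the event $\{X_{n+1}\ge a,\ S_{n+1}\ne t\}$ has probability at least $c$. If it occurs at each of the first $N>t/a$ steps, then $t\notin\cR$. Hence $\PP(t\notin\cR)\ge c^N$.
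\end{proof}

\begin{lemma}[Long gaps]\label{lem:gap}
If $m<+\infty$ and \eqref{eq:tail} holds for large $t$, there is $c>0$ such that
\[
\PP\bigl(\cR\cap[t,4t]=\emptyset\bigr)\ge g(t):=c\,e^{-\theta\sqrt{\ln t}}\qquad\text{for all }t\ge1.
\]
\end{lemma}

\begin{proof}
The events $\{S_n<t,\ X_{n+1}>4t\}$, $n\ge0$, are disjoint, and each implies $\cR\cap[t,4t]=\emptyset$. Their total probability is $U([0,t))\,\mu((4t,+\infty))$. The first index $n$ with $S_n\ge t$ has mean $U([0,t))$, so Wald's identity gives $U([0,t))\ge t/m$. Now use \eqref{eq:tail} and $\sqrt{\ln 4t}\le\sqrt{\ln t}+\sqrt{\ln4}$, decreasing $c$ to cover bounded $t$.
\end{proof}

\section{Percolation with independent columns}\label{sec:cross}

We first fix the graphical notation. Points of $\cR_x$ are called \emph{marks} at $x$. Each ordered pair of neighbours carries an independent Poisson process of \emph{arrows} of rate $\lambda$. \emph{Column} $x$ consists of the marks at $x$ and the arrows leaving $x$, so distinct columns are independent. A configuration is \emph{generic} if no arrow occurs at an integer time, at the time of a mark, or at the time of another arrow. This holds almost surely.

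A \emph{path} from $(x,s)$ to $(y,t)$ is given by sites $x=x_0,\dots,x_r=y$ and times $s=t_0\le t_1\le\dots\le t_{r+1}=t$. We require an arrow from $x_{i-1}$ to $x_i$ at time $t_i$ for $1\le i\le r$, and no mark on any of the segments $\{x_i\}\times[t_i,t_{i+1}]$. If such a path exists we write $(x,s)\leadsto(y,t)$. Thus $\xi_t=\{y:(0,0)\leadsto(y,t)\}$. Two paths \emph{meet} if their segments have a common point. At such a point one may switch from either path to the other.

A \emph{rectangle} is a set $[a,b)\times[s,t]\subseteq\ZZ\times[0,+\infty)$ with integers $a,b,s,t$. Its width is $b-a$ and its height is $t-s$. A \emph{vertical crossing} is a path inside it from time $s$ to time $t$. A \emph{rightward crossing} is a path inside it from site $a$ to site $b-1$, and leftward crossings are defined symmetrically. These events depend only on the columns in $[a,b)$. Any path that travels from $a$ to $b-1$ during $[s,t]$ contains a rightward crossing.

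\begin{lemma}[Planarity]\label{lem:planar}
The following hold in a generic configuration.
\begin{itemize}
\item[(a)] A vertical crossing of $[a,b)\times[s,t]$ meets every path that travels between the sites $a$ and $b-1$ during $[s,t]$.
\item[(b)] Let $\gamma,\gamma'$ be vertical crossings of a rectangle that is also crossed in both horizontal directions. Then a path inside the rectangle joins the initial point of $\gamma$ to the final point of $\gamma'$.
\end{itemize}
\end{lemma}

\begin{proof}
Two paths that do not meet use no common arrow, so they never jump simultaneously. As jumps have size one, one path stays strictly to the left of the other at all common times. This gives (a).

In (b) we are done if $\gamma$ and $\gamma'$ meet. Otherwise, by symmetry, suppose that $\gamma$ lies to the left of $\gamma'$. A rightward crossing $\beta$ meets $\gamma$ by (a). The rest of $\beta$ starts to the left of $\gamma'$ and ends at the rightmost site, so it meets $\gamma'$. Follow $\gamma$, then $\beta$, then $\gamma'$.
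\end{proof}

For the rest of this section, fix $\rho\in(0,1)$. We consider families of independent, locally finite random sets $\cR_x\subseteq[0,+\infty)$ satisfying
\begin{equation}\label{eq:A}
\EE\bigl|\cR_x\cap[t,t+2]\bigr|\le\rho\qquad\text{for all }x\in\ZZ,\ t\in\NN_0.
\end{equation}
Set
\[
L_k=2^k,\qquad T_k=2^{k^4},\qquad\varepsilon_k=2^{-10k^3}.
\]
Let $\pv_k(\lambda)$ be the supremum of the probability that a rectangle of width $L_k$ and height $2T_k$ has no vertical crossing. Let $\ph_k(\lambda)$ be the supremum of the probability that a rectangle of width $2L_k$ and height $T_k$ has no rightward crossing. Both suprema run over all positions of the rectangle and all families satisfying \eqref{eq:A}. By reflection, $\ph_k$ also bounds the failure of leftward crossings. Put $p_k=\max\{\pv_k,\ph_k\}$. This is non-increasing in $\lambda$.

\begin{proposition}\label{prop:cross}
There are $\lambda_*<+\infty$ and $j_0$, depending only on $\rho$, such that $p_k(\lambda_*)\le\varepsilon_k$ for all $k\ge j_0$.
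\end{proposition}

The proof takes up the rest of the section. We begin with two elementary estimates.

\begin{lemma}[Chains of crossings]\label{lem:chain}
Let $r\ge2$ be an integer.
\begin{itemize}
\item[(a)] A rectangle of width $L_k$ and height $rT_k$ has a vertical crossing with probability at least $1-3rp_k$.
\item[(b)] A rectangle of width $rL_k$ and height $rT_k$ has a rightward crossing with probability at least $1-2rp_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(x,t)$ be the lower left corner. Write $I_a=[x+aL_k,x+(a+1)L_k)$ and $J_a=[t+(a-1)T_k,t+aT_k]$.

For (a), ask for vertical crossings of $I_0\times(J_a\cup J_{a+1})$ for $1\le a<r$, and for both horizontal crossings of $I_0\times J_a$ for $2\le a<r$. Lemma~\ref{lem:planar}(b) joins the vertical crossings in succession.

For (b), ask for a rightward crossing $\beta_a$ of $(I_{a-1}\cup I_a)\times J_a$ and a vertical crossing $\gamma_a$ of $I_a\times(J_a\cup J_{a+1})$, for $1\le a<r$. Starting from any of its points in $I_{a-1}$, the path $\beta_a$ goes on to meet $\gamma_a$. If $a<r-1$, then $\gamma_a$ later meets $\beta_{a+1}$ at a point in $I_a$. So we can follow $\beta_1,\gamma_1,\beta_2,\dots,\beta_{r-1}$.

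In both cases a union bound finishes the proof.
\end{proof}

\begin{lemma}[A fixed scale]\label{lem:base}
For each $k$, $\ \lim_{\lambda\to\infty}\ph_k(\lambda)=0$ and $\lim_{\lambda\to\infty}\pv_k(\lambda)\le2T_k\rho^{L_k}$.
\end{lemma}

\begin{proof}
Consider a rectangle of width $L$ and height $1$, and let $n\in\NN$. By \eqref{eq:A}, with probability at least $1-L/n$ it contains fewer than $n$ marks. It then contains an open time interval of length $1/n$ in which none of its sites has a mark. Split this interval into $L$ equal parts and ask for one suitable arrow in each part for each direction. This shows that both horizontal crossings exist, except with probability at most
\[
\eta(L,\lambda):=\inf_{n}\bigl(L/n+2Le^{-\lambda/(nL)}\bigr).
\]
As $\eta(L,\lambda)\to0$ when $\lambda\to\infty$, the first claim follows.

Now let $I$ consist of $L_k$ consecutive sites. For each $t\in\NN_0$, with probability at least $1-\rho^{L_k}$ some site of $I$ has no mark in $[t,t+2]$. That site provides a vertical crossing of $I\times[t,t+2]$. Joining these crossings for consecutive $t$ by Lemma~\ref{lem:planar}(b), we get $\pv_k(\lambda)\le2T_k(\rho^{L_k}+\eta(L_k,\lambda))$.
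\end{proof}

We need one more sequence of times,
\[
\sigma_i=4^i\,T_{\lfloor i/2\rfloor},\qquad\text{which satisfies }\sigma_{i+1}\ge4\sigma_i.
\]
Observe that $T_{j+1}/T_j=2^{4j^3+O(j^2)}$, $\sigma_i=2^{i^4/16+O(i^3)}$ and $\varepsilon_{\lfloor i/2\rfloor}=2^{-5i^3/4+O(i^2)}$. We can therefore fix $j_0=j_0(\rho)\ge11$ such that, with $i_0:=2j_0$,
\begin{align}
4T_j\rho^{L_j}&\le\varepsilon_j,&(6\varepsilon_jT_{j+1}/T_j)^2&\le\varepsilon_{j+1}&&\text{for }j\ge j_0,\label{eq:S1}\\
\sigma_{i+1}&\le T_i,&2\varepsilon_i+4L_{i+1}\varepsilon_{\lfloor i/2\rfloor}&\le2^{-(i+1)^3}&&\text{for }i\ge i_0.\label{eq:S2}
\end{align}

We next describe how missing arrows are accounted for. A \emph{cell} is a pair $(z,\ell)\in\ZZ\times\NN_0$, and its \emph{weight} is
\[
w(z,\ell)=1+\ln\bigl(1+|\cR_z\cap[\ell,\ell+1]|\bigr).
\]
By \eqref{eq:A}, $\EE e^{w(z,\ell)}\le2e<6$. Let $Z$ be a finite set of cells, at most one in each column, and let $W(Z)$ be its total weight. A \emph{repair} of $Z$ adds, for each $(z,\ell)\in Z$, one arrow from $z$ to $z+1$ at a time $s_z\in(\ell,\ell+1)$. We require that the configuration remain generic and that
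\begin{equation}\label{eq:repair}
s_{z-1}<s_z\ \text{ and }\ \cR_z\cap[s_{z-1},s_z]=\emptyset\qquad\text{whenever }(z-1,\ell),(z,\ell)\in Z.
\end{equation}
A repair of $Z$ restricts to a repair of any subset of $Z$.

\begin{lemma}[Probability of a repair]\label{lem:repair}
Fix a generic configuration and a set $Z$ as above with $W(Z)\le u$, where $u\ge1$. Independent Poisson arrows of rate $\delta\in(0,1]$ contain a repair of $Z$ with probability at least $(\delta/(4eu))^u$.
\end{lemma}

\begin{proof}
Split $Z$ into maximal runs of horizontally adjacent cells, and consider one run. After translation it is $(1,0),\dots,(r,0)$. Let $N_i=|\cR_i\cap[0,1]|$ and $a_i=1/(4r(1+N_i))$. Take $s_1\in(0,1/2)$ and increments $s_i-s_{i-1}\in(0,a_i)$ for $2\le i\le r$. All these times lie in $(0,1)$.

For fixed increments, the values of $s_1$ for which $[s_{i-1},s_i]$ contains a mark at $i$ have Lebesgue measure at most $N_ia_i\le1/(4r)$. Hence the vectors $(s_1,\dots,s_r)\in(0,1)^r$ satisfying \eqref{eq:repair} have volume at least $\frac14\prod_{i\ge2}a_i\ge\prod_{i\ge1}a_i$. The probability that each of the $r$ relevant Poisson processes has exactly one point in $(0,1)$, and that these points satisfy \eqref{eq:repair}, is thus at least
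\[
(\delta e^{-\delta})^r\prod_{i=1}^ra_i\ \ge\ \Bigl(\frac{\delta}{4r}\Bigr)^r\exp\Bigl(-\sum_{i=1}^rw(i,0)\Bigr).
\]
Different runs use different Poisson processes, and genericity holds almost surely. Multiply over the runs and use $r\le|Z|\le W(Z)\le u$.
\end{proof}

Given a generic configuration, we call $Z$ a \emph{route from $(x,t)$ to $y$ within time $\sigma$} if:
\begin{itemize}
\item[(I)] $Z\subseteq[x,y)\times[t,t+\sigma)$ has at most one cell in each column, and contains $(x,t)$ and a cell in column $y-1$, called its \emph{last cell};
\item[(II)] after every repair of $Z$, we have $(x,s_x)\leadsto(y,s_{y-1})$.
\end{itemize}
The row $[x,y)\times\{t\}$ is always a route. Routes can also be concatenated. Let $Z$ be as above with last cell $(y-1,t_1)$, and let $Z'$ be a route from $(y,t_1)$ to $y'$ within time $\sigma'$. Then $Z\cup Z'$ is a route from $(x,t)$ to $y'$ within time $\sigma+\sigma'$, because \eqref{eq:repair} gives $(y,s_{y-1})\leadsto(y,s_y)$.

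The key step is to find routes whose weight stays bounded as their length grows. Put
\[
\alpha=\frac1{2L_{i_0}},\qquad\alpha_i=\alpha\Bigl(1+\frac1i\Bigr),\qquad\text{so that}\quad\frac{\alpha_i}{\alpha_{i-1}}=1-\frac1{i^2}.
\]

\begin{lemma}[Routes of bounded weight]\label{lem:route}
Let $k\ge i_0$, and suppose that $p_j(\lambda)\le\varepsilon_j$ for $j_0\le j<k$. For each cell $(x,t)$ there is a random set $Z_k(x,t)$, determined by the columns in $[x,x+L_k)$, which is almost surely a route from $(x,t)$ to $x+L_k$ within time $\sigma_k$, and which satisfies
\[
\EE\exp\bigl(\alpha_kW(Z_k(x,t))\bigr)\le37.
\]
\end{lemma}

\begin{proof}
We argue by induction on $k$. For $k=i_0$ take the row $[x,x+L_{i_0})\times\{t\}$. Since $\alpha_{i_0}\le1/L_{i_0}$, convexity of the exponential bounds the expectation by $6$. Now let $k>i_0$.

\smallskip\noindent\emph{Step 1: concatenation.}
Put $\widehat Z_{i_0}=Z_{i_0}$. For $i_0<i\le k$ put
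\[
\widehat Z_i(x,t)=Z_{i-1}(x,t)\cup Z_{i-1}(x+L_{i-1},t_1),
\]
where $t_1$ is the time coordinate of the last cell of $Z_{i-1}(x,t)$. This is a route from $(x,t)$ to $x+L_i$ within time $\sigma_i$. The first piece, and hence $t_1$, is determined by the columns in $[x,x+L_{i-1})$. These are independent of the columns used by the second piece. Conditioning on them gives
\begin{equation}\label{eq:concat}
\EE\exp\bigl(\alpha_{i-1}W(\widehat Z_i(x,t))\bigr)\le37^2.
\end{equation}

\smallskip\noindent\emph{Step 2: definition of the route.}
Fix $(x,t)$, and write $y=x+L_k$ and $t'=t+\sigma_k$. For $i_0\le i<k$, let $G_i$ be the event that the rectangles
\[
[x,x+L_i)\times[t,t+\sigma_{i+1}]\quad\text{and}\quad[y-L_i,y)\times[t'-\sigma_{i+1},t']
\]
have vertical crossings $\gamma_i^-$ and $\gamma_i^+$, and that the rectangles
\[
[x,x+L_{i+1})\times[t+\sigma_i,t+2\sigma_i]\quad\text{and}\quad[y-L_{i+1},y)\times[t'-2\sigma_i,t'-\sigma_i]
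\]
have rightward crossings $\beta_i^-$ and $\beta_i^+$. Each vertical crossing fails with probability at most $\varepsilon_i$, since $\sigma_{i+1}\le T_i$. For the rightward crossings, apply Lemma~\ref{lem:chain}(b) at scale $j=\lfloor i/2\rfloor$ with $r=L_{i+1}/L_j$, noting that $rT_j\le\sigma_i$. By \eqref{eq:S2},
\begin{equation}\label{eq:G}
\PP(G_i^c)\le2\varepsilon_i+4L_{i+1}\varepsilon_{\lfloor i/2\rfloor}\le2^{-(i+1)^3}.
\end{equation}
Let $\iota$ be the smallest $i\in\{i_0,\dots,k\}$ such that $G_j$ occurs for all $i\le j<k$. Define
\[
Y_k=\widehat Z_k(x,t),\qquad Y_i=\widehat Z_i(x,t)\cup\widehat Z_i(y-L_i,t'-\sigma_i)\quad(i_0\le i<k),
\]
and set $Z_k(x,t)=Y_\iota$. This set is determined by the columns in $[x,y)$ and satisfies (I).

\smallskip\noindent\emph{Step 3: property \textup{(II)}.}
If $\iota=k$ there is nothing to prove. Suppose $\iota<k$, fix a repair of $Y_\iota$, and write $P=(x,s_x)$ and $Q=(y,s_{y-1})$. We claim that for $\iota\le i\le k$ there are
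\begin{itemize}
\item a path $\pi_i^-$ from $P$ to the site $x+L_i-1$, ending no later than $t+\sigma_i$;
\item a path $\pi_i^+$ from the site $y-L_i$ to $Q$, starting no earlier than $t'-\sigma_i$.
\end{itemize}
For $i=\iota$ they are provided by the two routes forming $Y_\iota$. Suppose they exist for some $i<k$, and apply Lemma~\ref{lem:planar}(a) in the repaired configuration. The crossing $\gamma_i^-$ meets $\pi_i^-$ no later than $t+\sigma_i$, and meets $\beta_i^-$ no earlier than that. Following $\pi_i^-,\gamma_i^-,\beta_i^-$ gives $\pi_{i+1}^-$. Likewise, $\gamma_i^+$ meets $\beta_i^+$ no later than $t'-\sigma_i$, and meets $\pi_i^+$ no earlier than that. Following $\beta_i^+,\gamma_i^+,\pi_i^+$ gives $\pi_{i+1}^+$, which in fact starts no earlier than $t'-2\sigma_i$. This proves the claim.

In particular, $\pi_k^+$ goes from the site $x$ to $Q$, and it starts no earlier than $t'-2\sigma_{k-1}>t+\sigma_{k-1}$. The crossing $\gamma_{k-1}^-$ spans all of $[t,t']$. It therefore meets first $\pi_{k-1}^-$ and later $\pi_k^+$. Hence $P\leadsto Q$.

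\smallskip\noindent\emph{Step 4: the weight.}
For $i<k$, the two routes forming $Y_i$ depend on disjoint sets of columns. Together with \eqref{eq:concat}, this gives
\[
\EE e^{\alpha_{i_0}W(Y_{i_0})}\le36,\qquad\EE e^{\alpha_{i-1}W(Y_i)}\le37^4\quad(i_0<i\le k).
\]
For $i>i_0$ we have $\{\iota=i\}\subseteq G_{i-1}^c$. Since $\alpha_k\le\alpha_i$, H\"older's inequality and \eqref{eq:G} yield
\[
\EE\bigl[e^{\alpha_kW(Y_i)};\,\iota=i\bigr]
\le\bigl(\EE e^{\alpha_{i-1}W(Y_i)}\bigr)^{1-1/i^2}\,\PP(G_{i-1}^c)^{1/i^2}\le37^4\,2^{-i}.
\]
Summing over $i$, we obtain $\EE e^{\alpha_kW(Y_\iota)}\le36+37^4\,2^{-i_0}\le37$, because $i_0\ge22$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
Put $u_k=k^{7/2}$ and $n_k=\lfloor T_k/(2\sigma_k)\rfloor$. Then $n_k=2^{(15/16+o(1))k^4}$, while $(4ek^2u_k)^{u_k}=2^{o(k^4)}$. So there is $k_0=k_0(\rho)\ge i_0$ such that
\begin{equation}\label{eq:k0}
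2\cdot37^2e^{-\alpha u_k}+\exp\Bigl(-\frac{n_k}2\,(4ek^2u_k)^{-u_k}\Bigr)\le\varepsilon_k\qquad\text{for all }k>k_0.
\end{equation}
By Lemma~\ref{lem:base} and \eqref{eq:S1}, we can choose $\lambda_{k_0}$, depending only on $\rho$, with $p_j(\lambda_{k_0})\le\varepsilon_j$ for $j_0\le j\le k_0$. For $k>k_0$ let $\lambda_k=\lambda_{k-1}+k^{-2}$. We show by induction that $p_k(\lambda_k)\le\varepsilon_k$. The proposition then holds with $\lambda_*=\lambda_{k_0}+1$.

Let $k>k_0$. By the induction hypothesis and monotonicity, $p_j(\lambda_{k-1})\le\varepsilon_j$ for $j_0\le j<k$.

\smallskip\noindent\emph{Vertical crossings.}
A rectangle of width $L_k$ and height $2T_k$ splits into two strips of width $L_{k-1}$, which are crossed vertically independently of each other. Lemma~\ref{lem:chain}(a), with $r=2T_k/T_{k-1}$, and \eqref{eq:S1} give
\[
\pv_k(\lambda_k)\le(6\varepsilon_{k-1}T_k/T_{k-1})^2\le\varepsilon_k.
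\]

\smallskip\noindent\emph{Horizontal crossings.}
Consider the rectangle $[x,x+2L_k)\times[t,t+T_k]$. Realize the arrows as the union of \emph{old} arrows of rate $\lambda_{k-1}$ and independent \emph{new} arrows of rate $k^{-2}$. Apply Lemma~\ref{lem:route} to the marks and the old arrows. For $0\le a<n_k$, concatenating two routes as in Step~1 gives a route $Z^{(a)}$ from $(x,t+2a\sigma_k)$ to $x+2L_k$ within time $2\sigma_k$, with $\EE e^{\alpha W(Z^{(a)})}\le37^2$.

The expected fraction of indices $a$ with $W(Z^{(a)})>u_k$ is at most $37^2e^{-\alpha u_k}$. By Markov's inequality, except with probability $2\cdot37^2e^{-\alpha u_k}$, at least $n_k/2$ of the routes have weight at most $u_k$. No independence between the routes is used here.

Now condition on the marks and the old arrows. The routes lie in disjoint time intervals, so the new arrows repair them independently. By Lemma~\ref{lem:repair}, each route of weight at most $u_k$ is repaired with probability at least $(4ek^2u_k)^{-u_k}$. By (II), one repair suffices for a rightward crossing. Thus $\ph_k(\lambda_k)$ is at most the left side of \eqref{eq:k0}, which completes the induction.
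\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

The following lemma turns crossing estimates into survival.

\begin{lemma}[From crossings to survival]\label{lem:survival}
Let $(\cR_x)_{x\in\ZZ}$ be independent, locally finite random subsets of $(0,+\infty)$ satisfying \eqref{eq:nosure}. Let $\tau_1<\tau_2<\cdots$ and $D_1\le D_2\le\cdots$ be positive integers. Let $E_n$ be the event that $[0,D_n)\times[\tau_n,\tau_{n+2}]$ is crossed vertically and $[0,D_n)\times[\tau_n,\tau_{n+1}]$ is crossed in both horizontal directions. If $\sum_n\PP(E_n^c)<\infty$, then the infection survives strongly.
\end{lemma}

\begin{proof}
Choose $N$ such that $E=\bigcap_{n\ge N}E_n$ has positive probability. On $E$, pick vertical crossings $\gamma_n$, $n\ge N$. Apply Lemma~\ref{lem:planar}(b) in $[0,D_{n+1})\times[\tau_{n+1},\tau_{n+2}]$. It joins the point of $\gamma_n$ at time $\tau_{n+1}$ to the point of $\gamma_{n+1}$ at time $\tau_{n+2}$. Moreover, the leftward crossing of the same rectangle meets $\gamma_n$ and continues to the site $0$. Hence, on $E$, there is a site $z\ge0$ with $\tau_N\notin\cR_z$ such that $(z,\tau_N)\leadsto(0,t)$ for arbitrarily large $t$.

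Condition on all marks and on the arrows after time $\tau_N$. This determines $E$ and the smallest such $z$. It remains to show that $(0,0)\leadsto(z,\tau_N)$ has positive conditional probability, almost surely on $E$.

By \eqref{eq:nosure} and independence, almost surely none of the finitely many points of $\cR_0\cap(0,\tau_N]$ is a mark at every site $x\ge0$. So there is a finite $D>z$ such that no time in $(0,\tau_N]$ is a mark at all sites of $[0,D)$. List the times $0$ and $\tau_N$, together with the times of the marks in $[0,D)\times(0,\tau_N]$, as $0=r_0<\dots<r_n=\tau_N$. Choose sites $z_i\in[0,D)$ with $r_i\notin\cR_{z_i}$, taking $z_0=0$ and $z_n=z$. The strip $[0,D)$ has no marks during $(r_{i-1},r_i)$. With positive probability, the arrows in this interval lead from $z_{i-1}$ to $z_i$ inside the strip. These $n$ events are conditionally independent, and together they give the required path.
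\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Multiply all times by $3/h$, so that the infection rate becomes $\lambda h/3$. Suppose that this is at least the constant $\lambda_*(\rho)$ of Proposition~\ref{prop:cross}. Since $[t,t+2]\subseteq(t-1,t+2]$, assumption \eqref{eq:density} provides an integer $t_0\ge0$ such that the sets $(\cR_x-t_0)\cap[0,+\infty)$ satisfy \eqref{eq:A}.

Take $\tau_n=t_0+T_n$ and $D_n=L_n$ in Lemma~\ref{lem:survival}. For $n\ge j_0$, Proposition~\ref{prop:cross} and Lemma~\ref{lem:chain}(a) give
\[
\PP(E_n^c)\le3\,\frac{T_{n+2}}{T_n}\,\varepsilon_n+2\varepsilon_n=2^{-2n^3+O(n^2)}.
\]
This is summable, so the conclusion holds with the constant $3\lambda_*(\rho)$. Finally, a constant that is valid for $\rho$ is valid for every smaller value. Defining $C(\rho)$ as one plus the infimum of the valid constants makes $C$ non-decreasing.
\end{proof}

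\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $K(r)=4C((3+r)/4)$, and let $\mu$ be non-degenerate. Lemma~\ref{lem:nosure} gives \eqref{eq:nosure}.

If $m<+\infty$, Lemma~\ref{lem:blackwell} gives \eqref{eq:density} with $h=m/4$ and $\rho=(3+d/m)/4$. By Theorem~\ref{thm:general}, the infection survives strongly for $\lambda\ge K(d/m)/m$.

If $m=+\infty$, then \eqref{eq:density} holds with $\rho=1/2$ for every $h>0$. Taking $h$ large gives strong survival for every $\lambda>0$.

If instead $\mu=\delta_m$, then $\xi_m=\emptyset$ for every $\lambda$, so $\lambda_c(\mu)=+\infty$. This completes (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
By Theorem~\ref{thm:main} we may assume $m<+\infty$. Fix $\lambda>0$, and let $g$ be as in Lemma~\ref{lem:gap}. The idea is to cross a long distance in two stages, waiting in between at a site with a long gap.

A \emph{passage} from $x$ to $y>x$ during an interval $J$ is a sequence of times $s_x<\dots<s_{y-1}$ in $J$, with an arrow from $z$ to $z+1$ at each $s_z$, such that $\cR_z\cap[s_{z-1},s_z]=\emptyset$ for $x<z<y$. Its existence does not depend on the marks at $x$ or $y$. In a generic configuration it gives a path from site $x$ to site $y$.

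In a \emph{delayed system}, the first mark at each site $z$ is at a deterministic time $r_z\ge0$, and it is followed by independent increments of law $\mu$. Call $(\ell,t)\in\NN^2$ \emph{admissible} if, in every delayed system, a passage from $0$ to $\ell$ during $(0,t)$ has probability at least $1/2$.

Let $\mathcal F_s$ be generated by the arrows up to time $s$ and by the marks of each site up to and including its first mark in $[s,+\infty)$. Given $\mathcal F_s$, the configuration after time $s$ is a delayed system. So if $(\ell,t)$ is admissible, a passage over any given distance at most $\ell$ during $(s,s+t)$ has probability at least $1/2$ given $\mathcal F_s$. In particular, a passage during an interval of length $nt$ fails with probability at most $2^{-n}$.

\smallskip\noindent\emph{Step 1: extending a passage.}
Let $(\ell,t)$ be admissible, let $\ell<\ell'\le2\ell$, and put
\[
q=\tfrac1{32}\min\bigl\{1,\,(2\ell-\ell'+1)\,g(t)\bigr\}.
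\]
We show that $(\ell',5\lceil1/q\rceil t)$ is admissible.

Fix a delayed system. For each site $z$ with $\ell'-\ell\le z\le\ell$, let $s(z)=0$ if $r_z>2t$, and $s(z)=r_z+t$ otherwise. Let $A_z$ be the event that $z$ has no mark in $[s(z),s(z)+2t]$. By Lemma~\ref{lem:gap}, $\PP(A_z)\ge g(t)$. Let $B_z$ be the event that there is a passage from $0$ to $z$ during $(s(z),s(z)+t)$ and a passage from $z$ to $\ell'$ during $(s(z)+t,s(z)+2t)$. The two passages and $A_z$ are independent, so $\PP(A_z\cap B_z)\ge\PP(A_z)/4$. On $A_z\cap B_z$ there is a passage from $0$ to $\ell'$ during $(0,5t)$.

Let $N$ be the number of $z$ for which $A_z\cap B_z$ occurs, and let $\Sigma=\sum_z\PP(A_z)$. Then $\EE N\ge\Sigma/4$. Since the $A_z$ are independent, $\EE N^2\le\Sigma+\Sigma^2$. By the Cauchy--Schwarz inequality,
\[
\PP(N>0)\ge\frac{\Sigma}{16(1+\Sigma)}\ge q.
\]
This holds in every delayed system. So $\lceil1/q\rceil$ successive intervals of length $5t$ all fail with probability at most $e^{-1}<1/2$, as required.

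\smallskip\noindent\emph{Step 2: iteration.}
Since $\theta^2<8\ln2$, we can choose $b,\kappa\in(1,2)$ with $\theta^2\le4\kappa\ln b$. The pair $(\ell_0,t_0)=(1,\lceil1/\lambda\rceil)$ is admissible. Define admissible pairs $(\ell_k,t_k)$ by Step~1, with $\ell_{k+1}=\lceil b\ell_k\rceil$. Then $\ell_k\ge b^k$ and $2\ell_k-\ell_{k+1}+1\ge(2-b)b^k$. Hence there is a constant $c_1$ such that, for $k\ge1$,
\[
\ln t_{k+1}\le\ln t_k+c_1+\bigl(\theta\sqrt{\ln t_k}-k\ln b\bigr)^+\le\Bigl(1+\frac\kappa k\Bigr)\ln t_k+c_1.
\]
The second inequality uses $\theta\sqrt v\le k\ln b+\theta^2v/(4k\ln b)$ for $v\ge0$. As $(k+1)^\kappa\ge k^\kappa(1+\kappa/k)$, we obtain
\[
\frac{\ln t_{k+1}}{(k+1)^\kappa}\le\frac{\ln t_k}{k^\kappa}+\frac{c_1}{(k+1)^\kappa}.
\]
Since $\kappa>1$, it follows that $\ln t_k=O(k^\kappa)$.

\smallskip\noindent\emph{Step 3: survival.}
Since $\kappa<2$, we can choose $a\in(1/2,1/\kappa)$. Put $k(n)=\lfloor n^a\rfloor$, $\tau_n=2^n$ and $D_n=\ell_{k(n)}$. A single site with no mark in $[2^n,2^{n+2}]$ gives the vertical crossing in $E_n$. By Lemma~\ref{lem:gap}, that crossing fails with probability at most
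\[
\exp\bigl(-D_n\,g(2^n)\bigr)\le\exp\Bigl(-c\,b^{\lfloor n^a\rfloor}e^{-\theta\sqrt{n\ln2}}\Bigr),
\]
which is summable because $a>1/2$. Also, $\ln t_{k(n)}=O(n^{a\kappa})=o(n)$, so $n\,t_{k(n)}\le2^n$ for large $n$. The rightward crossing in $E_n$ then fails with probability at most $2^{-n}$, and by symmetry so does the leftward one. Lemmas~\ref{lem:nosure} and~\ref{lem:survival} complete the proof.
\end{proof}

\appendix
\section{A path counting estimate}\label{sec:app}

This appendix proves the lower bound in \eqref{eq:twosided}. It is a quantitative version of \cite[Theorem 1]{FMV}, and follows the branching idea used there. We use Lorden's inequality \cite{Lorden}: for every $s\ge0$, the time from $s$ to the first point of $\cR$ strictly after $s$ has mean at most $m_2/m$.

\begin{proposition}\label{prop:lower}
If $m_2<+\infty$, then $\lambda_c(\mu)\ge m/(2m_2)$.
\end{proposition}

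\begin{proof}
Call a maximal mark-free interval on the time line of a site a \emph{gap}. A path that returns to a gap can be shortened by waiting in that gap. So every gap reached by the infection is reached by a path that enters no gap twice.

Fix nearest-neighbour sites $x_0=0,x_1,\dots$ and times $0=s_0<s_1<\cdots$. Let $F_n$ be the event that
\begin{itemize}
\item $x_i$ has no mark in $(s_i,s_{i+1}]$ for $0\le i<n$, and
\item $x_i$ has a mark in $(s_{j+1},s_i]$ whenever $j<i\le n$ and $x_j=x_i$.
\end{itemize}
The expected number of paths as above that use $n$ arrows and visit $x_0,\dots,x_n$ in order is at most $\lambda^nV_n$, where $V_n=\int\PP(F_n)\,ds_1\cdots ds_n$ and $V_0=1$.

Let $j<n$ be the last index with $x_j=x_n$, and let $\tau$ be the first mark at $x_n$ after $s_{j+1}$. If there is no such index, put $\tau=0$. On $F_n$ we have $\tau\le s_n$, and $F_n$ depends on $\cR_{x_n}$ only through its marks up to $\tau$. Let $O$ be the time from $s_n$ to the next mark at $x_n$. Regeneration at $\tau$ and Lorden's inequality give $\EE[O;F_n]\le(m_2/m)\PP(F_n)$. Since $F_{n+1}\subseteq F_n\cap\{s_{n+1}-s_n<O\}$, integrating over $s_{n+1}$ gives $V_{n+1}\le(m_2/m)V_n$.

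There are $2^n$ choices of $x_1,\dots,x_n$. So the expected number of gaps reached is at most $\sum_n(2\lambda m_2/m)^n$, which is finite for $\lambda<m/(2m_2)$. Every gap is bounded, and hence the infection dies out almost surely.
\end{proof}

\end{document}
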